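\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Da}{{}^{C\!}D_{0+}^{\alpha}}
\newcommand{\Ia}{I_{0+}^{\alpha}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The critical order for generation of nonlocal dynamical systems by dissipative fractional differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cong and Tuan proved that trajectories of scalar and triangular fractional differential equations (FDEs) never meet, so that these equations generate nonlocal dynamical systems. We extend their theorem to fully coupled nonlinear dissipative systems of any dimension whose order is at most a critical value $\alpha_*\approx0.617$. The distance between two solutions then obeys a dimension-free lower bound with optimal exponent. The value $\alpha_*$ is exact: for each order in $(\alpha_*,1)$ there is a dissipative linear system in the plane all of whose solutions meet. For dissipative fields that are merely continuous, the exact threshold for separation is a smaller number $\alpha_0\approx0.567$.
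\end{abstract}

\section{Introduction}

Fractional differential equations (FDEs) have become a standard tool for describing processes with memory; their basic theory can be found in \cite{Diethelm2010,Kilbas2006}. Memory, however, destroys a property on which the geometric theory of ordinary differential equations rests, because the present state need no longer determine the past.

The object of this paper is the system
\begin{equation}\label{mainEq}
\Da x(t)=f(t,x(t)),\qquad t\in J,
\end{equation}
with Caputo derivative of order $\alpha\in(0,1)$. Here $J$ is $[0,T_0]$ or $[0,\infty)$, and $f:J\times\R^d\to\R^d$ is continuous. We call $f$ \emph{dissipative} if
\begin{equation}\label{eqn.diss}
\langle f(t,x)-f(t,y),x-y\rangle\le0\qquad\text{for all } t\in J,\ x,y\in\R^d .
\end{equation}
Examples are the fields $-\nabla_xV(t,x)$ with $V$ convex in $x$, skew-symmetric linear fields, and their sums.

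We ask when solutions with different initial values stay apart for all time, and when \eqref{mainEq} generates a flow of homeomorphisms of $\R^d$. Cong and Tuan \cite{CongTuan} established both properties for scalar and triangular Lipschitz systems, and showed by an example that both can fail if $d\ge2$. We prove that triangularity can be replaced by dissipativity, and we determine exactly the orders for which this is possible. The answer involves two numbers
\[
\tfrac12<\alpha_0<\tfrac35\le\alpha_*<0.63,
\]
which are specified in Definition~\ref{dfn.critical}. For each $d\ge2$ the following holds.
\begin{itemize}
\item All dissipative Lipschitz systems generate nonlocal dynamical systems if and only if $\alpha\le\alpha_*$.
\item For such $\alpha$ and Lipschitz constant $L$, any two solutions satisfy
\[
\|x_1(t)-x_2(t)\|\ge c_\alpha(1+Lt^\alpha)^{-\nu_\alpha}\|x_1(0)-x_2(0)\|,
\]
with $c_\alpha>0$ independent of $d$. We identify the optimal exponent $\nu_\alpha$. It has the scalar value $1$ if and only if $\alpha\le\alpha_0$.
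\item Trajectories stay apart for all continuous dissipative fields if and only if $\alpha\le\alpha_0$.
\end{itemize}
The generation theorem also covers block triangular systems with scalar or dissipative diagonal blocks, and in this form it contains both generation theorems of \cite{CongTuan}.

The separation problem was studied by Diethelm \cite{Diethelm2008} and by Diethelm and Ford \cite{DiethelmFord}. After \cite{CongTuan}, the scalar theorem was extended to locally Lipschitz equations by Cong, Tuan and Trinh \cite{CTT}, and the scalar estimates were sharpened by Diethelm and Tuan \cite{DiethelmTuan}. Deshpande, Daftardar-Gejji and Vellaisamy \cite{DDV} settled the case of linear systems with constant coefficients and raised the question for nonlinear systems. We know of no earlier separation theorem for general nonlinear dissipative systems on intervals of arbitrary length. Subsection~\ref{subsec.discussion} contains a closer comparison with the literature.

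Section~\ref{sec.prelim} collects the known facts that we use and introduces the critical orders. Separation is proved in Section~\ref{sec.separation}. The lower bound and the flow are obtained in Section~\ref{sec.flow}, and Section~\ref{sec.block} treats block triangular systems. In Section~\ref{sec.counter} we construct the examples which show that $\alpha_*$, $\alpha_0$ and $\nu_\alpha$ are optimal.

\section{Preliminaries}\label{sec.prelim}

\subsection{Solutions and evolution mappings}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm. The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants. The Riemann--Liouville integral and the Mittag-Leffler function are
\[
I^\alpha_{t_0+}g(t):=\frac1{\Gamma(\alpha)}\int_{t_0}^t(t-r)^{\alpha-1}g(r)\,dr,\qquad
E_\alpha(z):=\sum_{n=0}^\infty\frac{z^n}{\Gamma(\alpha n+1)} .
\]
One has $E_\alpha(-x)\asymp(1+x)^{-1}$ for $x\ge0$, see \cite{GKMR}. As usual \cite[Lemma 6.2]{Diethelm2010}, a solution of \eqref{mainEq} is a continuous function satisfying
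$x=x(0)+\Ia f(\cdot,x(\cdot))$.

The Lipschitz condition of \cite{CongTuan} requires a continuous $L:J\to[0,\infty)$ with
\begin{equation}\label{eqn.Lip}
\|f(t,x)-f(t,y)\|\le L(t)\|x-y\|\qquad\text{for all } t\in J,\ x,y\in\R^d .
\end{equation}
We then put $L^*(t):=\max_{[0,t]}L$. For the next lemma see \cite[Chapter 6]{Diethelm2010} and \cite{CongTuan}.

\begin{lemma}\label{lem.known}
(i) If $w\ge0$ is continuous and $w\le A+B\,I^\alpha_{t_0+}w$ with constants $A,B\ge0$, then $w(t)\le AE_\alpha(B(t-t_0)^\alpha)$.

(ii) Under \eqref{eqn.Lip}, each initial value determines a unique solution on $J$, and any two solutions satisfy
$\|x_1(t)-x_2(t)\|\le E_\alpha(L^*(t)t^\alpha)\|x_1(0)-x_2(0)\|$.
\end{lemma}

Under \eqref{eqn.Lip} the \emph{evolution mapping} $\Phi_{0,t}:x(0)\mapsto x(t)$ is therefore well defined, and $\Phi_{0,t}(x)$ is continuous in $(t,x)$.

\begin{definition}[\cite{CongTuan}]
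Equation \eqref{mainEq} \emph{generates a nonlocal dynamical system} if each $\Phi_{0,t}$ is a bijection of $\R^d$ and the maps $\Phi_{s,t}:=\Phi_{0,t}\circ\Phi_{0,s}^{-1}$, $s,t\in J$, form a two-parameter flow. This means that they are homeomorphisms, that $\Phi_{s,t}(x)$ is continuous in $(s,t,x)$, and that $\Phi_{s,t}\circ\Phi_{r,s}=\Phi_{r,t}$.
\end{definition}

\begin{theorem}[Cong and Tuan {\cite[Section 4]{CongTuan}}]\label{thm.CT}
Let $d=1$ and assume \eqref{eqn.Lip}. Then each $\Phi_{0,t}$ is a bijection of $\R$, and any two solutions satisfy
\begin{equation}\label{eqn.CT}
|x_1(t)-x_2(t)|\ge E_\alpha(-L^*(t)t^\alpha)\,|x_1(0)-x_2(0)| .
\end{equation}
\end{theorem}

\subsection{The fractional integral seen from the terminal time}

Suppose that $u=u(0)+\Ia g$ on $[0,1]$ with $g$ continuous. Put $h(s):=g(1-s)$ for $0\le s\le1$ and $h(s):=0$ for $s>1$. Then $u(1-s)-u(1)=Kh(s)$ for $0<s\le1$, where
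\begin{equation}\label{eqn.K}
Kh(s):=\frac1{\Gamma(\alpha)}\int_0^\infty\big[(r-s)_+^{\alpha-1}-r^{\alpha-1}\big]h(r)\,dr
=s^\alpha\int_0^\infty\kappa(x)h(sx)\,dx .
\end{equation}
Here $\kappa(x):=[(x-1)_+^{\alpha-1}-x^{\alpha-1}]/\Gamma(\alpha)$, and $y_+^{\alpha-1}$ is $0$ for $y\le0$. The operator $K$ has the Mellin symbol
\[
k(z):=\frac{\Gamma(-z)}{\Gamma(\alpha-z)},
\]
in the sense that, with absolute convergence,
\begin{equation}\label{eqn.symbol}
\int_0^\infty\kappa(x)x^{z-\alpha}\,dx=k(z)\qquad\text{for } 0<\Re z<1 .
\end{equation}
Indeed, $\Gamma(\alpha)$ times the left side equals
\[
-\frac1z+\int_1^\infty\big[(x-1)^{\alpha-1}-x^{\alpha-1}\big]x^{z-\alpha}\,dx .
\]
This expression is holomorphic for $\Re z<1$, $z\ne0$. For $\Re z<0$ it reduces to the Beta integral $\int_1^\infty(x-1)^{\alpha-1}x^{z-\alpha}dx=\Gamma(\alpha)k(z)$.

\subsection{The critical orders}

\begin{definition}\label{dfn.critical}
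Let
\[
S_\alpha:=\{\sigma\in(0,1]:\ \Re k(\sigma+i\tau)\ge0\text{ for all }\tau>0\},
\]
and put $\alpha_*:=\sup\{\alpha\in(0,1):S_\alpha\ne\emptyset\}$. Let $\alpha_0$ be the unique root in $(0,1)$ of
\begin{equation}\label{eqn.alpha0}
\sum_{n=1}^\infty\frac{\alpha^2}{n(n-\alpha)}=1 .
\end{equation}
\end{definition}

The left side of \eqref{eqn.alpha0} increases from $0$ to $\infty$, so $\alpha_0$ is well defined. Numerically, $\alpha_0\approx0.567$ and $\alpha_*\approx0.617$. These decimals are given for orientation and are not used; rigorous bounds are proved in Proposition~\ref{prop.critical}.

The sign of $\Re k$ has a geometric meaning. By Gauss's product formula,
\[
k(z)=\lim_{N\to\infty}N^{-\alpha}\prod_{n=0}^N\frac{z-n-\alpha}{z-n}.
\]
For $z=\sigma+i\tau$ with $\tau>0$, the argument $\theta_n$ of the $n$-th factor is the angle under which $[n,n+\alpha]$ is seen from $z$. With $\Lambda:=\bigcup_{n\ge0}[n,n+\alpha]$ we get
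\begin{equation}\label{eqn.angle}
\arg k(\sigma+i\tau)=\sum_{n=0}^\infty\theta_n=\int_\Lambda\frac{\tau\,dx}{(x-\sigma)^2+\tau^2}\in(0,\pi).
\end{equation}
Thus $\Re k(z)<0$ exactly when the total angle exceeds $\pi/2$.

\begin{lemma}[Sign of the symbol on vertical lines]\label{lem.sections}
For $0<\sigma\le1$ let $N_\sigma:=\{\tau>0:\Re k(\sigma+i\tau)<0\}$.

(i) $N_\sigma$ is an interval, possibly empty.

(ii) $N_\sigma$ contains all small $\tau>0$ if $\sigma<\alpha$, and also if $\sigma=1$ and $\alpha\ge3/5$.

(iii) For $\sigma=\alpha$, the set $N_\sigma$ is empty if and only if $\alpha\le\alpha_0$.
\end{lemma}

\begin{proof}
By \eqref{eqn.angle}, $\arg k(\sigma+i\tau)-\pi/2=\tau F(\tau)$, where
\[
F(\tau):=\int_0^\infty\frac{q(r)\,dr}{r^2+\tau^2},\qquad q(r):=\one_\Lambda(\sigma+r)+\one_\Lambda(\sigma-r)-1 .
\]
So $N_\sigma=\{\tau>0:F(\tau)>0\}$. Put $a:=\max(\sigma-\alpha,0)$. For $r>0$ we have $\sigma-r\in\Lambda$ if and only if $r\in[a,\sigma]$. Hence $q\ge0$ on this interval and $q\le0$ outside it.

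(i) Let $0<\tau_1<\tau_2<\tau_3$ with $\tau_1,\tau_3\in N_\sigma$. In the expansion
\[
R(r):=\frac{(r^2-a^2)(r^2-\sigma^2)}{\prod_{j=1}^3(r^2+\tau_j^2)}=\sum_{j=1}^3\frac{b_j}{r^2+\tau_j^2},
\qquad b_j=\frac{(\tau_j^2+a^2)(\tau_j^2+\sigma^2)}{\prod_{l\ne j}(\tau_l^2-\tau_j^2)},
\]
we have $b_1,b_3>0>b_2$. Since $qR\le0$, it follows that $\sum_jb_jF(\tau_j)\le0$. This forces $F(\tau_2)>0$.

(ii) If $\sigma<\alpha$, then $\theta_0\to\pi$ as $\tau\to0$. If $\sigma=1$, then almost everywhere $q=\one_{[1-\alpha,1]}-\sum_{n\ge0}\one_{[n+\alpha,n+1]}$, and therefore
\[
F(0+)=\frac1{1-\alpha}-\frac1\alpha-\sum_{n=1}^\infty\frac{1-\alpha}{(n+\alpha)(n+1)}
\ge\frac1{1-\alpha}-\frac1\alpha-(1-\alpha).
\]
The right side increases with $\alpha$ and is positive at $\alpha=3/5$.

(iii) Now $q=\sum_{n\ge1}\one_{[n-\alpha,n]}-\one_{(\alpha,\infty)}$, so that
\[
F(0+)=\int_0^\infty\frac{q(r)}{r^2}\,dr=\sum_{n=1}^\infty\frac{\alpha}{n(n-\alpha)}-\frac1\alpha .
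\]
This is positive if $\alpha>\alpha_0$ and nonpositive otherwise. Moreover $q\ge0$ on $(0,\alpha]$, $q\le0$ on $(\alpha,\infty)$, and $r^2/(r^2+\tau^2)$ increases with $r$. Hence $F(\tau)\le\alpha^2(\alpha^2+\tau^2)^{-1}F(0+)$ for all $\tau>0$, and (iii) follows.
\end{proof}

\begin{proposition}[Location of the critical orders]\label{prop.critical}
(i) We have $1/2<\alpha_0<3/5\le\alpha_*<0.63$.

(ii) $S_\alpha\ne\emptyset$ if and only if $\alpha\le\alpha_*$. In this case $\sigma_\alpha:=\min S_\alpha$ exists and $\alpha\le\sigma_\alpha<1$. The equality $\sigma_\alpha=\alpha$ holds if and only if $\alpha\le\alpha_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.sections}(ii) and continuity, $S_\alpha$ is a compact subset of $[\alpha,1]$. The angle \eqref{eqn.angle} is continuous and increasing in $\alpha$. Hence $S_\alpha$ decreases with $\alpha$, and
\begin{equation}\label{eqn.nested}
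S_\alpha=\bigcap_{\alpha'<\alpha}S_{\alpha'} .
\end{equation}

\emph{Step 1: $S_{3/5}\ne\emptyset$.} For $z=\frac{1+\alpha}2+i\tau$ we have $1-\alpha+z=2-\bar z$, and the reflection formula gives
$\pi k(z)=|\Gamma(-z)|^2\,\bar z(1-\bar z)\sin\pi(z-\alpha)$. Here $\bar z(1-\bar z)=\frac{1-\alpha^2}4+\tau^2+i\alpha\tau$. So for $\tau>0$ the sign of $\Re k(z)$ is that of
\[
\frac{1-\alpha^2}{4\tau}+\tau-\alpha\tan\frac{\pi\alpha}2\,\tanh\pi\tau .
\]
For $\alpha=3/5$ this exceeds $0.16/\tau+\tau-0.83\tanh\pi\tau$. If $\tau\le0.6$, then $0.16/\tau+\tau\ge0.8$ and $\tanh\pi\tau<0.96$. If $\tau\ge0.6$, then $0.16/\tau+\tau>0.86$. In both cases the expression is positive.

\emph{Step 2: $S_{0.63}=\emptyset$.} Let $\alpha=0.63$, $b:=\alpha/2$, $\sigma\in[\alpha,1]$ and $\tau=1/2$. Then
\[
\theta_n=\arctan(b/D_n),\qquad D_n:=\tfrac14+(n-\sigma)(n+\alpha-\sigma)>0 .
\]
Put $x:=\sigma-\frac{1+\alpha}2$ and $Y:=x^2+\frac12-b^2\in[0.400775,\,0.435]$. Then $D_0=Y+x$ and $D_1=Y-x$, whence
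\[
\cot(\theta_0+\theta_1)=\frac{D_0D_1-b^2}{b(D_0+D_1)}=\frac1\alpha\Big(Y-1+\frac{1-\alpha^2}{2Y}\Big)<0.244 .
\]
The last inequality need only be checked at $Y=0.400775$, because the function decreases on the given interval. For $n\ge2$ we have
\[
D_n\le\tfrac14+n(n-\alpha)\le b^2+(n-0.72)(n+0.28),
\]
so $\theta_n\ge\arctan\frac b{n-0.72}-\arctan\frac b{n+0.28}$. Summation gives
$\sum_{n\ge2}\theta_n\ge\arctan(b/1.28)>\arctan0.246$. The total angle thus exceeds $\pi/2$, and $\sigma\notin S_\alpha$.

\emph{Step 3.} By \eqref{eqn.nested} and compactness, $S_{\alpha_*}\ne\emptyset$. Hence $S_\alpha\neq\emptyset$ exactly for $\alpha\le\alpha_*$, and $3/5\le\alpha_*<0.63$. Lemma~\ref{lem.sections}(ii) gives $1\notin S_{\alpha_*}$, so $\sigma_\alpha\le\sigma_{\alpha_*}<1$. The criterion for $\sigma_\alpha=\alpha$ is Lemma~\ref{lem.sections}(iii). Finally, the sum in \eqref{eqn.alpha0} equals $\log2$ at $\alpha=1/2$, while at $\alpha=3/5$ its first two terms already add up to more than $1$.
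\end{proof}

\section{Separation of trajectories of dissipative FDEs}\label{sec.separation}

\subsection{Up to the critical order, trajectories stay apart}

In this subsection $\alpha\le\alpha_*$ and $\sigma:=\sigma_\alpha$. The letter $C$ stands for positive constants that depend on $\alpha$ only. The proof of separation rests on the following inequality, whose weight is singular at the terminal time.

\begin{lemma}[Weighted positivity]\label{lem.positivity}
Let $0<\delta\le1/2$, and let $h:(0,\infty)\to\R^d$ be bounded, measurable and zero outside $[\delta,1]$. Put
\[
Q:=\int_\delta^1s^{\alpha-2\sigma-1}\langle h(s),Kh(s)\rangle\,ds,\qquad
G(z):=\int_\delta^1s^{\alpha-z-1}h(s)\,ds .
\]
Then $Q\ge0$, and
\begin{gather}
\|G(0)\|^2\le CQ,\qquad \|G(2\sigma)\|^2\le C\delta^{-2\sigma}Q,\label{eqn.point}\\
\frac1\delta\int_\delta^{2\delta}\|Kh(s)\|^2ds\le C\delta^{2\sigma}Q .\label{eqn.mean}
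\end{gather}
\end{lemma}

\begin{proof}
Both sides of each inequality are sums over the coordinates, so we may take $d=1$. We may also assume $G\not\equiv0$.

The function $Kh$ is bounded, and it is $O(s)$ as $s\to0$. By \eqref{eqn.K}, \eqref{eqn.symbol} and Fubini's theorem,
\[
\int_0^\infty s^{-z-1}Kh(s)\,ds=k(z)G(z)\qquad\text{for }0<\Re z<1 .
\]
Let $\rho(\tau):=\Re k(\sigma+i\tau)$. Plancherel's theorem in the variable $\log s$ yields
\begin{align}
Q&=\frac1{2\pi}\int_\R\rho(\tau)|G(\sigma+i\tau)|^2d\tau,\label{eqn.Pl1}\\
\int_0^\infty s^{-2\xi-1}|Kh(s)|^2ds&=\frac1{2\pi}\int_\R|k(\xi+i\eta)G(\xi+i\eta)|^2d\eta\quad(0<\xi<1).\label{eqn.Pl2}
\end{align}
The function $\rho$ is even and real analytic. It is nonnegative because $\sigma\in S_\alpha$, so $Q\ge0$. By Stirling's formula, $\rho(\tau)\sim\cos(\pi\alpha/2)|\tau|^{-\alpha}$ as $|\tau|\to\infty$. Thus $\rho$ has at most finitely many zeros, each of finite order, and there is a nonnegative $\ell\in L^1(\R)$ with
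\begin{equation}\label{eqn.logrho}
\log\frac1{\rho(\tau)}\le\alpha\log(1+|\tau|)+C+\ell(\tau).
\end{equation}

Let $\xi$ be one of the numbers $0$, $2\sigma$, $(1+\sigma)/2$, and let
\[
P(\tau):=\frac1\pi\,\frac{|\xi-\sigma|}{(\xi-\sigma)^2+\tau^2}.
\]
Put $H(z):=G(z)$ if $\xi<\sigma$, and $H(z):=\delta^{z-\sigma}G(z)$ if $\xi>\sigma$. Since $h$ is supported in $[\delta,1]$, the entire function $H$ is bounded in the half-plane that is bounded by $\Re z=\sigma$ and contains $\xi$. On the boundary line, $|H|=|G|$. The logarithm of the modulus of a bounded holomorphic function is majorized by the Poisson integral of its boundary values \cite[Chapter II]{Garnett}. Together with Jensen's inequality this gives, for $\eta\in\R$,
\begin{align*}
\log|H(\xi+i\eta)|^2&\le\int_\R\log|G(\sigma+i\tau)|^2\,P(\tau-\eta)\,d\tau\\
&\le\log\int_\R\rho(\tau)|G(\sigma+i\tau)|^2P(\tau-\eta)\,d\tau
+\int_\R\log\frac1{\rho(\tau)}\,P(\tau-\eta)\,d\tau .
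\end{align*}
By \eqref{eqn.logrho} and $1+|\tau|\le(1+|\eta|)(1+|\tau-\eta|)$, the last integral is at most $\alpha\log(1+|\eta|)+C$. Therefore
\begin{equation}\label{eqn.Szego}
|H(\xi+i\eta)|^2\le C(1+|\eta|)^\alpha\int_\R\rho(\tau)|G(\sigma+i\tau)|^2P(\tau-\eta)\,d\tau .
\end{equation}

Take $\eta=0$ and $\xi\in\{0,2\sigma\}$. As $P$ is bounded, \eqref{eqn.Szego} and \eqref{eqn.Pl1} give \eqref{eqn.point}. Next take $\xi=(1+\sigma)/2\in(\sigma,1)$, for which $|k(\xi+i\eta)|\le C(1+|\eta|)^{-\alpha}$. Inserting \eqref{eqn.Szego} into \eqref{eqn.Pl2} and integrating first in $\eta$, we obtain
\[
\int_0^\infty s^{-2\xi-1}|Kh(s)|^2ds\le C\delta^{2\sigma-2\xi}Q .
\]
Restriction of the integral to $[\delta,2\delta]$ proves \eqref{eqn.mean}.
\end{proof}

In the next statement, $p(\delta)$ is the value that $u$ would have at time $1$ if its fractional derivative were switched off at time $1-\delta$.

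\begin{proposition}[Backward estimate]\label{prop.backward}
Let $g:[0,1]\to\R^d$ be continuous, let $u=u(0)+\Ia g$, and suppose that $\langle g,u\rangle\le0$ on $[0,1]$. Put
\[
p(\delta):=u(1)-\frac1{\Gamma(\alpha)}\int_0^\delta s^{\alpha-1}g(1-s)\,ds .
\]

(i) For $0<\delta\le1/2$ we have $\|u(0)\|\le C\delta^{-\sigma}\|p(\delta)\|$.

(ii) If moreover $\|g\|\le M\|u\|$ on $[0,1]$ for a constant $M\ge0$, then $\|u(0)\|\le C(1+M)^{\sigma/\alpha}\|u(1)\|$.
\end{proposition}

\begin{proof}
(i) We apply Lemma~\ref{lem.positivity} to the function $h$ that equals $g(1-s)$ on $[\delta,1]$ and $0$ elsewhere. From the definitions,
\begin{equation}\label{eqn.identities}
p(\delta)=u(0)+\frac{G(0)}{\Gamma(\alpha)},\qquad Kh(s)=u(1-s)-p(\delta)\quad\text{for }\delta\le s\le1 .
\end{equation}
The second identity, the sign assumption and \eqref{eqn.point} give
\[
Q\le-\langle G(2\sigma),p(\delta)\rangle\le C\delta^{-\sigma}Q^{1/2}\|p(\delta)\| .
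\]
Hence
\begin{equation}\label{eqn.Qbound}
Q^{1/2}\le C\delta^{-\sigma}\|p(\delta)\| .
\end{equation}
The first identity and \eqref{eqn.point} give $\|u(0)\|\le\|p(\delta)\|+CQ^{1/2}$, and (i) follows.

(ii) By \eqref{eqn.mean}, \eqref{eqn.identities} and \eqref{eqn.Qbound}, the mean value of $\|u(1-s)\|$ over $\delta\le s\le2\delta$ is at most $C\|p(\delta)\|$. Consequently, for $0<\delta\le1/2$,
\[
\|p(2\delta)-p(\delta)\|\le\frac{M\delta^{\alpha-1}}{\Gamma(\alpha)}\int_\delta^{2\delta}\|u(1-s)\|\,ds\le CM\delta^\alpha\|p(\delta)\| .
\]
We use this with $\delta/2,\delta/4,\dots$ in place of $\delta$. Since $p(0+)=u(1)$,
\[
\|p(\delta)\|\le\|u(1)\|\prod_{j=1}^\infty\big(1+CM2^{-j\alpha}\delta^\alpha\big)\le e^{CM\delta^\alpha}\|u(1)\| .
\]
It remains to choose $\delta=\frac12(1+M)^{-1/\alpha}$ in (i).
\end{proof}

We come to the main result of this section.

\begin{theorem}[Trajectories of dissipative FDEs stay apart]\label{thm.separation}
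Let $d\ge1$, and let $f$ be continuous and dissipative. Suppose that either

(a) $\alpha\le\alpha_*$ and $f$ is Lipschitz in $x$ on each compact subset of $J\times\R^d$, or

(b) $\alpha\le\alpha_0$.

\noindent Then any two solutions of \eqref{mainEq} with $x_1(0)\ne x_2(0)$ satisfy $x_1(t)\ne x_2(t)$ for all $t\in J$.
\end{theorem}

\begin{proof}
For $0<T\in J$ and $0\le t\le1$ put
\begin{equation}\label{eqn.scaling}
u(t):=x_1(Tt)-x_2(Tt),\qquad g(t):=T^\alpha\big[f(Tt,x_1(Tt))-f(Tt,x_2(Tt))\big].
\end{equation}
Then $u=u(0)+\Ia g$, and $\langle g,u\rangle\le0$ by \eqref{eqn.diss}. Suppose that $u(1)=0$. In case (a), Proposition~\ref{prop.backward}(ii) gives $u(0)=0$. In case (b) we have $\sigma=\alpha$. Since $g$ is continuous and $g(1)=0$, we have $p(\delta)=o(\delta^\alpha)$, and Proposition~\ref{prop.backward}(i) gives $u(0)=0$ as $\delta\to0$. Both cases contradict $x_1(0)\neq x_2(0)$.
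\end{proof}

\begin{remark}\label{rem.Hilbert}
Summation over an orthonormal basis shows that Lemma~\ref{lem.positivity} and Proposition~\ref{prop.backward} hold in any real Hilbert space, with the same constants. For $\alpha\le\alpha_0$, Theorem~\ref{thm.separation} therefore extends to $\Da x+A(t)x=0$ with monotone operators $A(t)$, possibly nonlinear and unbounded, in the class of solutions for which $t\mapsto A(t)x(t)$ is continuous on $J$.
\end{remark}

\subsection{Discussion of earlier results and of the method}\label{subsec.discussion}

The scalar results in \cite{CongTuan,CTT,DiethelmTuan} depend on the order of the real line, and the triangular case reduces to them one coordinate at a time. For $f(t,x)=Ax$, the criterion of \cite{DDV} says that solutions meet at time $T$ exactly when $E_\alpha(T^\alpha\lambda)=0$ for an eigenvalue $\lambda$ of $A$. Neither argument applies to a coupled nonlinear system, because the difference of two solutions satisfies a linear equation whose matrices at different times need not commute. One-sided conditions such as \eqref{eqn.diss} are known to give \emph{upper} bounds for this difference, see Wang and Xiao \cite{WangXiao}.

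In the theory of time-fractional diffusion, separation is called backward uniqueness. For time-independent operators it was obtained by Sakamoto and Yamamoto \cite{SY}, by Floridia, Li and Yamamoto \cite{FLY}, and by Chorfi, Maniar and Yamamoto \cite{CMY}. For time-dependent elliptic operators, Zhang and Zhou \cite{ZhangZhou} proved backward stability by freezing the coefficients. They require the terminal time to be small, or else to be large with a decay condition on the time derivative of the coefficients. Theorem~\ref{thm.separation} and Remark~\ref{rem.Hilbert} restrict the order instead, and need no condition on the terminal time or on the rate at which the coefficients vary.

Several of our tools are classical. Positivity of nonlocal operators with power weights has been derived from Mellin symbols by Eilertsen \cite{Eilertsen} for the fractional Laplacian, and by C\'ordoba, C\'ordoba and Fontelos \cite{CCF} for the Hilbert transform. The derivation of \eqref{eqn.Szego} is the Szeg\H o--Krein argument of prediction theory \cite{DymMcKean}. Because it tolerates zeros of $\rho$, it allows us to include the endpoints $\alpha_0$, $\alpha_*$ and $\sigma_\alpha$. Lemma~\ref{lem.sections}(i) is an instance of the variation diminishing property of the Cauchy kernel \cite{Karlin}.

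\section{Dissipative FDEs of order at most $\alpha_*$ generate nonlocal dynamical systems}\label{sec.flow}

\subsection{A lower bound for the distance between solutions}

\begin{theorem}[Convergence rate in arbitrary dimension]\label{thm.rate}
Let $\alpha\le\alpha_*$ and $\nu_\alpha:=\sigma_\alpha/\alpha$. There is $c_\alpha>0$, depending only on $\alpha$, with the following property. If $d\ge1$ and $f$ satisfies \eqref{eqn.diss} and \eqref{eqn.Lip}, then for any two solutions of \eqref{mainEq} and all $t\in J$,
\begin{equation}\label{eqn.rate}
\|x_1(t)-x_2(t)\|\ge c_\alpha\big(1+L^*(t)t^\alpha\big)^{-\nu_\alpha}\|x_1(0)-x_2(0)\| .
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop.backward}(ii) to the pair \eqref{eqn.scaling}, with $M=L^*(T)T^\alpha$.
\end{proof}

For $\alpha\le\alpha_0$ we have $\nu_\alpha=1$. Since $E_\alpha(-x)\asymp(1+x)^{-1}$, the scalar estimate \eqref{eqn.CT} then holds in every dimension, up to a constant factor.

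\begin{corollary}[Mittag-Leffler lower bound]
Let $\alpha\le\alpha_0$, and assume \eqref{eqn.diss} and \eqref{eqn.Lip}. Then, with $c_\alpha'>0$ depending only on $\alpha$,
\[
\|x_1(t)-x_2(t)\|\ge c'_\alpha E_\alpha(-L^*(t)t^\alpha)\,\|x_1(0)-x_2(0)\|\qquad\text{for all }t\in J .
\]
\end{corollary}

\subsection{Construction of the two-parameter flow}

\begin{lemma}\label{lem.flow}
If \eqref{eqn.Lip} holds and each $\Phi_{0,t}$ is a bijection of $\R^d$, then \eqref{mainEq} generates a nonlocal dynamical system.
\end{lemma}

\begin{proof}
For $t\in\R$ let $\hat t$ be the nearest point of $J$. The map $(t,x)\mapsto(t,\Phi_{0,\hat t}(x))$ is a continuous bijection of $\R^{1+d}$. By Brouwer's theorem on invariance of domain, it is a homeomorphism. Thus $\Phi_{0,t}^{-1}(x)$ is continuous in $(t,x)$, and all the required properties follow from $\Phi_{s,t}=\Phi_{0,t}\circ\Phi_{0,s}^{-1}$.
\end{proof}

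\begin{theorem}[Dissipative FDEs generate flows in $\R^d$]\label{thm.flow}
Let $\alpha\le\alpha_*$ and $d\ge1$, and assume \eqref{eqn.diss} and \eqref{eqn.Lip}.

(i) For all $T\in J$ and $x^*\in\R^d$, exactly one solution of \eqref{mainEq} satisfies $x(T)=x^*$.

(ii) Equation \eqref{mainEq} generates a nonlocal dynamical system, and each $\Phi_{s,t}$ is bi-Lipschitz.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.known}(ii) and Theorem~\ref{thm.rate}, $\Phi_{0,T}$ is a bi-Lipschitz map of $\R^d$ onto its image. The image is complete, hence closed, and it is open by invariance of domain. So it is all of $\R^d$. This proves (i), and Lemma~\ref{lem.flow} gives (ii).
\end{proof}

\section{Block triangular systems generate nonlocal dynamical systems}\label{sec.block}

Split the state as $x=(x^1,\dots,x^n)$ with $x^j\in\R^{d_j}$, and consider
\begin{equation}\label{eqn.block}
\Da x^j(t)=f_j\big(t,x^1(t),\dots,x^j(t)\big),\qquad j=1,\dots,n .
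\end{equation}

\begin{theorem}[Flows of block triangular systems]\label{thm.block}
Let $\alpha\in(0,1)$, and let $f=(f_1,\dots,f_n)$ be continuous and satisfy \eqref{eqn.Lip}. Suppose that for each $j$ one of the following holds:

(a) $d_j=1$;

(b) $\alpha\le\alpha_*$, and $f_j$ is dissipative in $x^j$ when its other arguments are fixed.

\noindent Then \eqref{eqn.block} generates a nonlocal dynamical system.
\end{theorem}

\begin{proof}
Fix $T\in J$ and $y=(y^1,\dots,y^n)$. Suppose that the first $j-1$ equations have exactly one solution with value $(y^1,\dots,y^{j-1})$ at time $T$. After this solution is inserted, the $j$-th equation becomes an FDE in $\R^{d_j}$ with a continuous right side satisfying \eqref{eqn.Lip}. It has exactly one solution with $x^j(T)=y^j$, by Theorem~\ref{thm.CT} in case (a) and by Theorem~\ref{thm.flow} in case (b). By induction, $\Phi_{0,T}$ is bijective, and Lemma~\ref{lem.flow} applies.
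\end{proof}

\begin{remark}
The case $d_1=\dots=d_n=1$ is the generation theorem of \cite{CongTuan} for triangular systems. Section 5 of the arXiv version of \cite{CongTuan} also states \eqref{eqn.CT} for the Euclidean norm in such systems. We do not use that statement, and it needs further hypotheses. For $f(t,x)=(0,x^1,x^2)$ on $\R^3$, the solution with $x(T)=(1,0,0)$ has
\[
x^3(0)=T^{2\alpha}\big(\Gamma(1+\alpha)^{-2}-\Gamma(1+2\alpha)^{-1}\big),
\]
and the bracket is positive because $\Gamma$ is strictly log-convex. So $\|x(T)\|/\|x(0)\|=O(T^{-2\alpha})$ for large $T$, whereas $E_\alpha(-T^\alpha)\asymp T^{-\alpha}$.
\end{remark}

\section{Above the critical order a dissipative FDE need not generate a dynamical system}\label{sec.counter}

We identify $\R^2$ with $\C$, so that $\langle z,w\rangle=\Re(\bar zw)$. By \eqref{eqn.symbol}, $K$ maps $s^{z-\alpha}$ to $k(z)s^z$ for $0<\Re z<1$. The spiral $s^z$ is therefore compatible with dissipativity when $\Re k(z)<0$. We shall let the exponent $z$ move slowly through this region, as in the adiabatic approximation for ordinary differential equations. In this section constants may depend on all the fixed data, but not on the parameters $\varepsilon$ and $\delta$ while these vary.

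We first need to continue \eqref{eqn.symbol} past the pole at $z=1$. Put $c_0:=(1-\alpha)/\Gamma(\alpha)$ and
\[
\kappa_0(x):=\kappa(x)-c_0x^{\alpha-2}\one_{(1,\infty)}(x).
\]
Then $\kappa_0(x)=O(x^{\alpha-3})$ as $x\to\infty$. By \eqref{eqn.symbol} and analytic continuation,
\begin{equation}\label{eqn.m}
m(z):=(1-z)k(z)=c_0+(1-z)\int_0^\infty\kappa_0(x)x^{z-\alpha}dx\qquad(0<\Re z<2),
\end{equation}
with absolute convergence. In particular $m(1)=c_0>0$.

Let $\Omega:=\{z:0<\Re z<2,\ z\ne1,\ \Re k(z)<0\}$. This open set contains $\beta:=\alpha/2$, and we denote by $\Omega_0$ the connected component of $\beta$. For $\alpha>\alpha_*$ it is convenient to put $\sigma_\alpha:=1$. Then $\sigma_\alpha>\alpha$ for every $\alpha\in(\alpha_0,1)$.

\begin{lemma}[Admissible exponents]\label{lem.path}
$\Omega_0$ meets every line $\Re z=\sigma$ with $0<\sigma<\sigma_\alpha$. If $\alpha>\alpha_*$, then $\Omega_0$ contains a real interval $(1,1+\eta]$ with $\eta>0$.
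\end{lemma}

\begin{proof}
Consider the open set $U:=\{\sigma+i\tau:0<\sigma<\sigma_\alpha,\ \tau\in N_\sigma\}\subset\Omega$. Its vertical sections are nonempty by the definition of $\sigma_\alpha$, and they are intervals by Lemma~\ref{lem.sections}(i). A partition of $U$ into two nonempty open sets would therefore project to such a partition of $(0,\sigma_\alpha)$. Hence $U$ is connected. Its closure contains $\beta$, so $U\subset\Omega_0$.

Let $\alpha>\alpha_*$. By Lemma~\ref{lem.sections}(ii), the points $1+i\tau$ with small $\tau>0$ belong to $\Omega$. They lie in the closure of $U$, hence in $\Omega_0$. The function $1/k(z)=(1-z)/m(z)$ maps a small neighbourhood $V$ of $1$ conformally onto a disc centred at $0$. The set $V\cap\Omega$ is the preimage of the open left half-disc, so it is connected. It contains $1+i\tau$ and $1+\tau$ for all small $\tau>0$, which completes the proof.
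\end{proof}

\begin{proposition}[Dissipative curves that reach the origin]\label{prop.curve}
In each of the two cases below there are continuous $u,g:[0,1]\to\C$ and $c\in(0,1)$ such that
\begin{equation}\label{eqn.curve}
u=u(0)+\Ia g,\quad u\ne0\text{ on }[0,1),\quad u(1)=0,\quad\langle g,u\rangle\le-c|g||u| ,
\end{equation}
with the additional property stated.

(A) If $\alpha>\alpha_*$, then $g$ vanishes near $t=1$.

(B) If $\alpha>\alpha_0$ and $\sigma\in(\alpha,\sigma_\alpha)$ is given, then $|u(t)|\asymp(1-t)^\sigma$ and $|g(t)|\asymp(1-t)^{\sigma-\alpha}$ on $[0,1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a path of exponents.} By Lemma~\ref{lem.path} there is a continuous, piecewise linear $\gamma:\R\to\C$ with finitely many pieces, equal to $\beta$ on $(-\infty,4]$ and to a constant $z_1$ on $[5,\infty)$, with the following properties. In case (A), $z_1=1$, $\gamma(y)\in\Omega_0$ for $y<5$, and the last segment runs along the real axis from $1+\eta$ to $1$. In case (B), $\Re z_1=\sigma$ and the whole path lies in $\Omega_0$.

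Put $e(y):=(1-\gamma(y))/|1-\gamma(y)|$ if $\gamma(y)\ne1$, and $e(y):=-1$ otherwise. This function is continuous. The quantity $\Re(\bar e\,m(\gamma))$ equals $|1-\gamma|\Re k(\gamma)$ where $\gamma\ne1$, and $-c_0$ where $\gamma=1$. It is continuous, negative, and constant on each side of $[4,5]$. Hence there is $c_1>0$ with
\begin{equation}\label{eqn.margin}
\Re\big(\overline{e(y)}\,m(\gamma(y))\big)\le-3c_1\qquad\text{for all }y\in\R .
\end{equation}

\emph{Step 2: slow motion along the path.} For $\varepsilon>0$ and $s>0$ put $y(s):=\varepsilon\log(1/s)$ and
\[
\zeta(s):=\gamma(y(s)),\quad\Psi(s):=\exp\int_1^s\zeta(r)\frac{dr}r,\quad h_0(s):=s^{-\alpha}(1-\zeta(s))\Psi(s).
\]
We have $\Psi(s)=s^\beta$ whenever $y(s)\le4$, and $s^{\alpha-2}h_0(s)=-(\Psi(s)/s)'$. Consequently
\[
s^\alpha\int_1^\infty x^{\alpha-2}h_0(sx)\,dx=s\int_s^\infty r^{\alpha-2}h_0(r)\,dr=\Psi(s),
\]
and \eqref{eqn.K} becomes
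\begin{equation}\label{eqn.ratio}
\frac{Kh_0(s)}{\Psi(s)}=c_0+\int_0^\infty\kappa_0(x)x^{-\alpha}(1-\zeta(sx))\frac{\Psi(sx)}{\Psi(s)}\,dx .
\end{equation}
Here $\Psi(sx)/\Psi(s)=\exp\int_1^x\zeta(sr)\,dr/r$, and $|\zeta(sr)-\zeta(s)|\le C\varepsilon|\log r|$. Thus, for each fixed $x>0$,
\[
\sup_{s>0}\Big|(1-\zeta(sx))\frac{\Psi(sx)}{\Psi(s)}-(1-\zeta(s))x^{\zeta(s)}\Big|\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
This supremum is at most $C(x^{b_-}+x^{b_+})$, where $b_-,b_+\in(0,2)$ are the extreme values of $\Re\gamma$. The functions $\kappa_0(x)x^{b_\pm-\alpha}$ are integrable. Comparing \eqref{eqn.ratio} with \eqref{eqn.m} and using dominated convergence, we find that for all small $\varepsilon$,
\begin{equation}\label{eqn.adiabatic}
\sup_{s>0}\big|Kh_0(s)/\Psi(s)-m(\zeta(s))\big|\le c_1 .
\end{equation}

\emph{Step 3: truncation at the initial time.} Let $h:=h_0\one_{(0,1]}$ and $v:=Kh$. On $(0,1]$ we have $v=Kh_0-B$, where
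\[
B(s):=\frac{1-\beta}{\Gamma(\alpha)}\int_1^\infty\big[(r-s)^{\alpha-1}-r^{\alpha-1}\big]r^{\beta-\alpha}dr
\]
does not depend on $\varepsilon$ and satisfies $0\le B(s)\le Cs$. If $0\le y(s)\le4$, then $e(y(s))=1$ and $0\le B(s)/\Psi(s)\le C$, so the term $-B$ has the favourable sign. If $y(s)\ge4$, then
\[
\frac{s}{|\Psi(s)|}=\exp\Big(-\frac1\varepsilon\int_0^{y(s)}(1-\Re\gamma(y))\,dy\Big)\le\exp(-1/\varepsilon),
\]
because $1-\Re\gamma$ is at least $1/2$ on $[0,4]$, at least $-1$ on $[4,5]$, and nonnegative afterwards. We now fix $\varepsilon$ so small that \eqref{eqn.adiabatic} holds and $|B/\Psi|\le c_1$ wherever $y(s)\ge4$. With \eqref{eqn.margin} we get, for $0<s\le1$,
\[
\Re\big(\overline{e(y(s))}\,v(s)/\Psi(s)\big)\le-c_1,\qquad c_1|\Psi(s)|\le|v(s)|\le C|\Psi(s)| .
\]
Since $h=|h|\,e\,\Psi/|\Psi|$, it follows that for some $c\in(0,1)$,
\[
\langle h,v\rangle=|h||\Psi|\Re(\bar e\,v/\Psi)\le-c|h||v| .
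\]

\emph{Step 4: reversal of time.} Near $s=0$ the function $\Psi$ is a nonzero multiple of $s^{z_1}$. In case (A), $h$ vanishes there. In case (B), $|v|\asymp s^\sigma$ and $|h|\asymp s^{\sigma-\alpha}$ on $(0,1]$. In both cases $v$ and $h$ extend continuously to $s=0$ with value $0$. Put $u(t):=v(1-t)$ and $g(t):=h(1-t)$. By \eqref{eqn.K},
\[
v(s)-v(1)=\frac1{\Gamma(\alpha)}\int_s^1(r-s)^{\alpha-1}h(r)\,dr,
\]
which is the identity $u=u(0)+\Ia g$. The other assertions were proved above.
\end{proof}

\begin{theorem}[Dissipative trajectories can meet above the critical order]\label{thm.meet}
Let $\alpha_*<\alpha<1$. There is a real $2\times2$ matrix $A(t)$ with polynomial entries such that $\langle A(t)x,x\rangle<0$ for $t\in[0,1]$ and $x\ne0$, and every solution of
\begin{equation}\label{eqn.linear}
\Da x(t)=A(t)x(t)
\end{equation}
vanishes at $t=1$. There is also a continuous, symmetric, negative semidefinite $A(t)$ for which some solution of \eqref{eqn.linear} has $x(0)\ne0$ and $x(1)=0$.
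\end{theorem}

\begin{proof}
Take $u,g$ from Proposition~\ref{prop.curve}(A). Put $a:=g/u$ on $[0,1)$ and $a(1):=0$. Then $a$ is continuous, $\Re a\le-c|a|$, and $u$ solves $\Da u=au$.

For the second assertion, regard $g$ as a real column vector. Let $A:=gg^{\mathrm T}/\langle g,u\rangle$ where $g\ne0$, and $A:=0$ elsewhere. This matrix is symmetric and negative semidefinite, and $Au=g$. It is continuous because $\|A\|\le|a|/c$.

For the first assertion, choose complex polynomials $a_j$ such that $|a_j-a+1/j|\le1/(4j)$ on $[0,1]$. If $\lambda\in\C$ and $|\lambda-1|\le c/2$, then $\Re(\lambda a)\le0$, and so
\[
\Re(\lambda a_j)\le-\frac1{2j}+\frac3{8j}<0\qquad\text{on }[0,1].
\]
Let $F_j(\lambda)$ be the value at $t=1$ of the solution of $\Da w=\lambda a_jw$, $w(0)=1$. Define $F(\lambda)$ in the same way with $a$ in place of $a_j$. Picard iteration expresses these functions as power series in $\lambda$. Their $n$-th coefficients are bounded by $M^n/\Gamma(\alpha n+1)$, where $M$ is a common bound for $|a|$ and the $|a_j|$, and each coefficient of $F_j$ converges to that of $F$. Hence the functions are entire and $F_j\to F$ locally uniformly.

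Since $F(0)=1$ and $F(1)=u(1)/u(0)=0$, Hurwitz's theorem provides zeros $\lambda_j$ of $F_j$ with $\lambda_j\to1$. For a large $j$, let $A(t)$ be the real matrix of multiplication by $\lambda_ja_j(t)$. It is strictly dissipative on $[0,1]$, and by complex linearity all solutions of \eqref{eqn.linear} vanish at $t=1$.
\end{proof}

\begin{theorem}[Continuity is not enough above $\alpha_0$]\label{thm.continuous}
Let $\alpha_0<\alpha<1$. There is a continuous dissipative $f:[0,1]\times\R^2\to\R^2$ for which two solutions of \eqref{mainEq} with different initial values meet at $t=1$.
\end{theorem}

\begin{proof}
Take $u,g$ from Proposition~\ref{prop.curve}(B), so that $\langle u,g\rangle<0$ on $[0,1)$. Let $\chi(r):=\max(-1,\min(1,r))$. Put $f(1,x):=0$ and, for $t<1$,
\[
f(t,x):=\chi(l_t(x))\,g(t),\qquad l_t(x):=\frac{\langle x,g(t)\rangle}{\langle u(t),g(t)\rangle}.
\]
Since $|f(t,x)|\le|g(t)|\to0$ as $t\to1$, the field is continuous. It is dissipative because
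\[
\langle f(t,x)-f(t,y),x-y\rangle=\langle u(t),g(t)\rangle\big[\chi(l_t(x))-\chi(l_t(y))\big]\big[l_t(x)-l_t(y)\big]\le0 .
\]
Both $0$ and $u$ are solutions, and they meet at $t=1$.
\end{proof}

\begin{theorem}[The convergence rate is optimal]\label{thm.optimal}
Let $\alpha\le\alpha_*$ and $d=2$. The exponent $\nu_\alpha$ in Theorem~\ref{thm.rate} cannot be lowered, whatever the constant $c_\alpha>0$, even for linear equations.
\end{theorem}

\begin{proof}
Suppose that \eqref{eqn.rate} holds with an exponent $\nu$. The fields $f(t,x)=-Lx$ with $L\to\infty$ show that $\nu\ge1$. This settles the case $\alpha\le\alpha_0$.

Let $\alpha>\alpha_0$ and $\alpha<\sigma<\sigma_\alpha$, and take $u,g$ from Proposition~\ref{prop.curve}(B). Put $a:=g/u$ on $[0,1)$ and $a_\delta(t):=a(\min(t,1-\delta))$ for $0<\delta<1$. Then $a_\delta$ is continuous, $\Re a_\delta\le0$ and $|a_\delta|\le C\delta^{-\alpha}$. Let $u_\delta$ solve $\Da u_\delta=a_\delta u_\delta$ with $u_\delta(0)=u(0)$. By uniqueness, $w:=u_\delta-u$ vanishes on $[0,1-\delta]$. On $[1-\delta,1]$ we have
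\[
w=I^\alpha_{(1-\delta)+}\big(a_\delta w+a_\delta u-g\big),\qquad|a_\delta u-g|\le C\delta^{\sigma-\alpha}.
\]
Thus $|w|\le C\delta^\sigma+C\delta^{-\alpha}I^\alpha_{(1-\delta)+}|w|$, and Lemma~\ref{lem.known}(i) gives $|u_\delta(1)|=|w(1)|\le C\delta^\sigma$. On the other hand, the assumed bound, applied to $u_\delta$ and $0$, gives $|u_\delta(1)|\ge C^{-1}\delta^{\alpha\nu}$. Letting $\delta\to0$ and then $\sigma\to\sigma_\alpha$, we obtain $\nu\ge\sigma_\alpha/\alpha$.
\end{proof}

These examples extend to every $d>2$ by adding the uncoupled equations $\Da x^j=-x^j$, $3\le j\le d$. They extend to every interval $J$ by rescaling time and freezing the field after the meeting time. Together with Theorems~\ref{thm.separation} and~\ref{thm.flow} they give the classification announced in the introduction.

\begin{corollary}[The critical orders are exact]
Let $d\ge2$ and $\alpha\in(0,1)$.

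(i) Every equation \eqref{mainEq} satisfying \eqref{eqn.diss} and \eqref{eqn.Lip} generates a nonlocal dynamical system if and only if $\alpha\le\alpha_*$. The same threshold holds within the class of linear systems, and within the class of gradient systems with convex time-dependent potentials.

(ii) Solutions with different initial values stay apart for every continuous dissipative $f$ if and only if $\alpha\le\alpha_0$.
\end{corollary}

\begin{remark}
The examples of this section are nonautonomous. We do not know whether $\alpha_*$ remains the exact threshold among autonomous nonlinear dissipative systems.
\end{remark}

\end{document}
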